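\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\la}{\lessapprox}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title[The $\beta$-plane equation with little or no localization]{Long Time Stability for the $\beta$-plane Equation with Little or No Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine for how long small smooth solutions of the inviscid $\beta$-plane equation follow the linear flow, in terms of the spatial decay of the data. Let the initial velocity have size $\epsilon$ in a high Sobolev space and in $L^2$ with the weight $\ip{x}^\alpha$. We prove stability and decay up to time $\epsilon^{-M}$ whenever $(1-4\alpha)M<4$, and we show that this range is optimal. Thus a weight of order $\frac14$ gives every power of $\epsilon^{-1}$, and without any weight the exact time scale is $\epsilon^{-4}$. The exponents come from resonant triads whose group velocities are collinear.
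\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a planar ideal fluid the vorticity is carried along by the flow. The amplitude of a disturbance therefore never decreases, and energy estimates keep its derivatives small only for a time inversely proportional to its size. More can be expected if the fluid supports waves that spread the disturbance out. The gain then depends on how localized the disturbance was to begin with. This article is about that dependence, for the simplest model of a fluid on a rotating planet.

\subsection{The \texorpdfstring{$\beta$}{beta}-plane model}
If the Coriolis parameter is a linear function of the latitude $x_2$, then in suitable units the motion is governed by
\begin{equation}\label{eq:beta}
 \partial_t\omega+u\cdot\nabla\omega=L_1\omega,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega,\qquad L_j:=\partial_j(-\Delta)^{-1},
\end{equation}
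where $\omega:\R\times\R^2\to\R$. Since $L_1\omega=u_2$, the potential vorticity $q=x_2-\omega$ is transported. The $L^2$ norms of $u$ and $\omega$ are conserved, and each divergence free $u_0\in H^k$, $k>2$, generates a unique solution $u\in C(\R;H^k)$ \cite[Theorem B.1]{EW}. The question is for how long a small solution remains small.

\subsubsection*{The Dispersive Approach}
Localized solutions of the linear equation decay like $t^{-1}$. Elgindi and Widmayer \cite[Theorem 2.1]{EW} used this to prove that, for every $M$, solutions of size $\epsilon$ stay small and decay up to time $\epsilon^{-M}$. Their data have a number of derivatives depending on $M$, and one weight $x$ in $L^2$. Pusateri and Widmayer \cite{PW} then obtained global stability and scattering with a weight of order slightly larger than one. Without an analysis of resonances, linear dispersion and the energy inequality give the time $\epsilon^{-2}$ up to a logarithm \cite[Remark 3.3]{EW1}. We know of no longer time in the literature for data without weights.

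Here we show that stability for all times $\epsilon^{-M}$ requires only a weight of order $\frac14$, at the price of a loss of derivatives. For a weight of order $\alpha<\frac14$ the linear regime lasts until $\epsilon^{-4/(1-4\alpha)}$, and this exponent is sharp. In particular the exponent $2$ for Sobolev data improves to $4$.

\subsubsection*{Related Works on Rotating Fluids}
We use the observation of \cite{PW} that the symmetrized nonlinearity vanishes to second order on the space resonances. The use of the potential vorticity as a coordinate, and the resulting canonical form of the equation, go back to Zakharov and Piterbarg \cite{ZP}. For recent results on the viscous equation and on the forced periodic problem see \cite{Yo} and \cite{FFM}.

\subsubsection*{Related Works in Dispersive Equations}
Time scales for data with weak decay have been studied for water waves by Zheng \cite{Zh}. Our weighted estimate is in the spirit of the method of space-time resonances \cite{GMS}, and we use a normal form in the sense of \cite{Sh}. The nonlinear Loomis--Whitney inequality \cite{BCW} has been applied to resonant interactions in low regularity problems, for instance in \cite{BHHT,Ki}. We need a global version of it, due to Duncan \cite{Du}.

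\subsection{Plan of the Article}
The results are stated in Section \ref{sec:main}. Section \ref{sec:boot} reduces the stability theorem to three ingredients. The first is a polynomial bound for high Sobolev norms (Section \ref{sec:energy}). The second is an accurate approximate solution, whose construction occupies Sections \ref{sec:disp}--\ref{sec:res}. The third is a polynomial bound for the linearized equation (Section \ref{sec:lin}). Optimality is proved in Section \ref{sec:opt}, and the appendix contains an algebraic computation.

\subsection{Notation}
The Fourier transform is unitary, and the \emph{spectrum} of $f$ is the support of $\hat f$. We write $D=\sqrt{-\Delta}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$, and we identify $\R^2$ with $\mathbb C$. The symbol of $L_1$ is $i\Lambda$, where $\Lambda(\xi)=\xi_1/|\xi|^2=\operatorname{Re}(1/\xi)$. We use the norms
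\[
 \|f\|_{H^s}:=\|\max(1,|\xi|)^s\hat f\|_{L^2},\qquad |w|_s:=\|D^{-1}w\|_{H^s},
\]
so that $|\omega|_s=\|u\|_{H^s}$. The sharp projections onto $|\xi|\le\nu$ and $|\xi|>\nu$ are $\Pi_{\le\nu}$ and $\Pi_{>\nu}$, and $P_\mu$ is a smooth Littlewood--Paley projection onto $|\xi|\sim\mu$. Finally, $\chi:\R^2\to[0,1]$ is smooth and radial, equals $1$ for $|\xi|\le\frac12$ and vanishes for $|\xi|\ge1$.

\section{Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $0\le\alpha\le1$ and $M\ge1$ satisfy
\begin{equation}\label{eq:range}
 (1-4\alpha)M<4,
\end{equation}
so that $\kappa:=1-M(\frac14-\alpha)_+>0$. For every integer $r\ge4$ and every $0<\delta<\kappa$ there are $k\ge r$ and $\epsilon_0>0$ with the following property. If
\[
 \|\ip{x}^\alpha u_0\|_{L^2},\ \|u_0\|_{H^k}\le\epsilon\le\epsilon_0,
\]
then for $|t|\le\epsilon^{-M}$ the solution of \eqref{eq:beta} satisfies
\begin{equation}\label{eq:close}
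 \|u(t)-e^{tL_1}u_0\|_{H^r}\le\epsilon^{\kappa-\delta}\|u_0\|_{H^k},\qquad\text{and hence}\qquad\|u(t)\|_{H^r}\le2\|u_0\|_{H^k}.
\end{equation}
On the same time interval it decays:
\begin{equation}\label{eq:decay}
 \|u(t)\|_{W^{r-2,\infty}}\le\epsilon^{1-\delta}\ip{t}^{-\alpha},\qquad\|u\|_{L^2_tW^{r-2,\infty}}\le\epsilon^{1-\delta}.
\end{equation}
\end{thm}

Every $M$ is allowed when $\alpha\ge\frac14$, and every $M<4$ is allowed with no localization at all. Outside the range \eqref{eq:range}, a fixed fraction of the energy can move to higher frequencies.

\begin{thm}\label{thm:opt}
There are absolute constants $c_0>0$ and $\lambda_0>1$ such that the following holds for $0\le\alpha<\frac14$ and all small $\epsilon$. There is a divergence free Schwartz field $u_0\ne0$ with spectrum in the unit disc and $\|\ip{x}^\alpha u_0\|_{L^2}\le\epsilon$ for which
\[
 \|\Pi_{>\lambda_0}u(T)\|_{L^2}\ge c_0\|u_0\|_{L^2},\qquad T=\epsilon^{-\frac4{1-4\alpha}}.
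\]
\end{thm}

These data satisfy $\|u_0\|_{H^k}=\|u_0\|_{L^2}\le\epsilon$ for every $k$, while $\|u(T)\|_{H^r}\ge c_0\lambda_0^r\|u_0\|_{H^k}$. So if $(1-4\alpha)M\ge4$, then for any choice of $k$ the first bound in \eqref{eq:close} fails for all $r$, and the second fails for all large $r$.

\begin{remark}[Comparison with \cite{EW}]
The weight is used only in \eqref{eq:data}. When $\alpha=1$ it may be replaced there by the hypothesis $\|D^2x\omega_0\|_{L^2}\le\epsilon$ of \cite{EW}. In this case \eqref{eq:decay} and the energy inequality \cite[Lemma 4.1]{EW} also bound the top norm $H^k$. For data of finite energy, the decay and energy bounds of \cite[Theorem 2.1]{EW} are thus recovered at the endpoint $\alpha=1$.
\end{remark}

\begin{remark}[What is not proved]
For $\alpha<1$ we bound the top norm only by a power of $t$. We do not prove stability for infinite time. The growth factor in Theorem \ref{thm:opt} is large with $r$ but independent of $\epsilon$, and we make no claim about the dynamics after the linear regime has ended.
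\end{remark}

\begin{proof}[About the Proof of Theorem \ref{thm:main}]
Three resonant waves interact only weakly, whatever their localization, unless their group velocities lie on a line. It turns out that this happens exactly when the triangle formed by their frequencies is flat, or when its angles satisfy
\begin{equation}\label{eq:shape}
 \cos2\phi_1+\cos2\phi_2+\cos2\phi_3=0.
\end{equation}
The null structure removes the flat triangles. The triangles \eqref{eq:shape} cost a factor $\min(R,T)^{1/4}$ over a time $T$ if one of the waves is localized at scale $R$. This explains \eqref{eq:range}.

That estimate loses derivatives, so it yields only an approximate solution. The usual energy estimate cannot compare it with the true solution, because $\int_0^T\|\nabla u\|_{L^\infty}dt$ may be a large power of $\epsilon^{-1}$. We use the transport of $q$ twice to replace exponential growth by polynomial growth. First, it forces the gradient of the flow map to grow at most linearly. Second, with $q$ as a coordinate, the wave action of short waves is almost conserved.
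\renewcommand{\qedsymbol}{}
\end{proof}

For analytic data the same proof gives more precise times.

\begin{cor}\label{cor:an}
Let $0\le\alpha\le1$ and $r\ge4$. There is $C>0$ such that, if $\epsilon$ is small and $\|\ip{x}^\alpha u_0\|_{L^2},\|e^Du_0\|_{L^2}\le\epsilon$, then $\|u(t)-e^{tL_1}u_0\|_{H^r}\le|\log\epsilon|^{-1}\|e^Du_0\|_{L^2}$ for
\[
 |t|\le\epsilon^{-\frac4{1-4\alpha}}|\log\epsilon|^{-C}\quad\text{if }\alpha<\tfrac14,\qquad |t|\le\exp(\epsilon^{-1/C})\quad\text{if }\alpha\ge\tfrac14.
\]
\end{cor}

\section{Bootstrap}\label{sec:boot}

The equation is invariant under $(t,x_1)\mapsto(-t,-x_1)$, so we consider $t\ge0$. Fix $\alpha\in[0,1]$ and $r\ge4$. Until the end of Section \ref{sec:lin}, the letter $C$ denotes constants depending only on $r$, and $K=K(r)$ is an integer much larger than all of them. We take $\epsilon\le\frac12$, a power of two $T\ge\epsilon^{-1}$ and an integer $N$ such that
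\begin{equation}\label{eq:par}
 N\ge K\log_2T,\qquad N^K\varrho\le1,\qquad\text{where }\varrho:=\epsilon\,T^{(\frac14-\alpha)_+}.
\end{equation}
In particular $K\le N\le T$ and $2^{-N}\le T^{-K}$.

We write $A\la B$ for $A\le N^CB$, and we call a function \emph{band-limited} if its spectrum lies in $\{|\xi|\le N^C\}$. Note that $\log T\la1$, and that any quantity $\la\varrho$ is as small as we wish once $K$ is large.

\begin{prop}\label{prop:quant}
Assume \eqref{eq:par}, $\|\ip{x}^\alpha u_0\|_{L^2}\le\epsilon$ and
\[
 \epsilon_1:=\|u_0\|_{H^{4r}}+T^K\|\Pi_{>N/2}u_0\|_{L^2}\le\epsilon.
\]
Then on $[0,T]$
\[
 \|u(t)-e^{tL_1}u_0\|_{H^r}\le N^K\varrho\,\epsilon_1,\qquad\ip{t}^\alpha\|u(t)\|_{W^{r-2,\infty}}+\|u\|_{L^2_tW^{r-2,\infty}}\le N^K\epsilon.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:an}]
For the theorem take $T\in[\epsilon^{-M},2\epsilon^{-M})$, $N=\lceil\epsilon^{-\delta/(2K)}\rceil$ and $k>\max(4r,2MK^2/\delta)$. For small $\epsilon$ we have $T^K(N/2)^{-k}\le1$, hence $\epsilon_1\le2\|u_0\|_{H^k}$. Apply the proposition with $2\epsilon$ in place of $\epsilon$, and note that $N^K\varrho\lesssim_K\epsilon^{\kappa-\delta/2}$.

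For the corollary let $T$ be the stated time, rounded up to a power of two, and take $N=2K\log_2T$. Then $\epsilon_1\lesssim_r\|e^Du_0\|_{L^2}$. If the constant in the corollary is large, then $N^K\varrho\le|\log\epsilon|^{-2}$, and the proposition applies with a multiple of $\epsilon$.
\end{proof}

Proposition \ref{prop:quant} follows from Lemma \ref{lem:energy} and the next two statements, in which its hypotheses are in force.

\begin{prop}[Approximate solution]\label{prop:app}
There is a real $\Omega\in C^1([0,T];L^2)$, with spectrum in $\{|\xi|\le N^2\}$ and velocity $U=\nabla^\perp(-\Delta)^{-1}\Omega$, such that
\begin{gather}
 \partial_t\Omega+U\cdot\nabla\Omega=L_1\Omega+\cR,\qquad\Omega(0)=\chi(D/N)\omega_0,\qquad|\cR|_r\le T^{-K}\epsilon_1^2,\label{eq:app1}\\
 \|U(t)-e^{tL_1}U(0)\|_{L^2}\la\varrho\,\epsilon_1,\qquad\ip{t}^\alpha\|U(t)\|_{L^\infty}+\|U\|_{L^2_tL^\infty}\la\epsilon.\label{eq:app2}
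\end{gather}
\end{prop}

\begin{prop}[Linearized equation]\label{prop:lin}
Let $\Omega$ be the approximate solution constructed in Section \ref{sec:constr}, and let $T'\le T$. Suppose that $w$ and $F$ are real, that $D^{-1}w\in C([0,T'];H^4)$ and $D^{-1}F\in C([0,T'];H^2)$, and that
\begin{equation}\label{eq:lin}
 \partial_tw+U\cdot\nabla w+v\cdot\nabla\Omega=L_1w+F,\qquad v=\nabla^\perp(-\Delta)^{-1}w.
\end{equation}
Then, with suprema over $[0,T']$,
\[
 \sup|w|_0\le T^C\cE,\qquad\cE:=|w(0)|_2+\sup|F|_2+T^{-K}\sup|w|_3.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:quant}]
We may assume $u_0\neq0$. The difference $w=\omega-\Omega$ solves \eqref{eq:lin} with $F=-\operatorname{div}(vw)-\cR$. By interpolation, $|w(0)|_r\le T^{-3K/4}\epsilon_1$. Suppose that
\begin{equation}\label{eq:boot}
 |w(t)|_r\le T^{-K/4}\epsilon_1\qquad\text{on }[0,T'].
\end{equation}
Then $|F|_2\lesssim|w|_3^2+|\cR|_2\lesssim T^{-K/2}\epsilon_1$, and Proposition \ref{prop:lin} gives $|w|_0\le T^{C-K/2}\epsilon_1$. Moreover $\|U\|_{H^{4r}}\la\epsilon_1$ by \eqref{eq:app2}. So $\|u\|_{H^4}$ is small, and Lemma \ref{lem:energy} gives $|w|_{4r}\le T^C\epsilon_1$. Therefore
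\[
 |w|_r\le|w|_0^{3/4}|w|_{4r}^{1/4}\le T^{C-3K/8}\epsilon_1\le\tfrac12T^{-K/4}\epsilon_1.
\]
By continuity, \eqref{eq:boot} holds on $[0,T]$. The conclusions now follow from \eqref{eq:app2}, Bernstein's inequality and $T^{-1}\le\varrho$.
\end{proof}

\section{Energy Estimates}\label{sec:energy}

\begin{lemma}\label{lem:energy}
There is $c_1>0$ such that, if $\|u\|_{H^4}\le c_1$ on $[0,T']$, then for all $n\ge0$
\[
 \|u(t)\|_{H^{n+1}}\lesssim_n\ip{t}^{2n^2}\|u_0\|_{H^{n+1}},\qquad0\le t\le T'.
\]
\end{lemma}

\begin{proof}
By Sobolev embedding, $\nabla u$, $\nabla^2u$ and $\nabla\omega$ are bounded by $\frac12$. Hence $|\nabla q|\sim1$. Along a particle path consider the equation $\dot V=(V\cdot\nabla)u$. Since $q$ is transported, $\nabla^\perp q$ is a solution, and $V\cdot\nabla q$ is constant for every solution. Write
\[
 V=s_1\nabla^\perp q+s_2\frac{\nabla q}{|\nabla q|^2}.
\]
Then $\dot s_2=0$. Also $|\dot s_1|\lesssim|s_2|$, because the derivative of $\nabla q$ along the path is $-(\nabla u)^{\mathsf T}\nabla q=O(1)$. Thus the fundamental matrix between any two times $s,t$ is $O(\ip{t-s})$.

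Now differentiate \eqref{eq:beta} $n\ge1$ times. The terms containing at most one derivative of $u$ form the Lie derivative $\mathcal L_u$ of the covariant tensor $\nabla^n\omega$, so
\[
 (\partial_t+\mathcal L_u)\nabla^n\omega=\nabla^nu_2+\sum_{j=2}^nO\big(|\nabla^{j-2}\nabla^2u|\,|\nabla^{n-j}\nabla\omega|\big).
\]
By the Gagliardo--Nirenberg inequalities the right side is $O(\|\omega\|_{H^{n-1}})$ in $L^2$. Integrating along the flow, which preserves area, we get
\[
 \|\nabla^n\omega(t)\|_{L^2}\lesssim_n\ip{t}^n\|\nabla^n\omega_0\|_{L^2}+\ip{t}^{n+1}\sup_{s\le t}\|\omega(s)\|_{H^{n-1}}.
\]
The claim follows by induction, starting from the conservation of $\|u\|_{L^2}$ and $\|\omega\|_{L^2}$.
\end{proof}

\section{Dispersive Estimate}\label{sec:disp}

We measure localization at a dyadic scale $R\in\{1,2,4,\dots,T\}$ by the Hilbert norms
\[
 \|f\|_R^2:=\|f\|_{L^2}^2+R^{-2}\||\xi|^3\nabla\hat f\|_{L^2}^2\quad(R<T),\qquad\|f\|_T:=\|f\|_{L^2}.
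\]
The gradient is taken on $\R^2\setminus\{0\}$, and functions with $\hat f\in C_c^\infty(\R^2\setminus\{0\})$ are dense. On band-limited functions the Riesz transforms have norm $\la1$ for $\|\cdot\|_R$.

\begin{lemma}\label{lem:disp}
For band-limited $f$ and $|t|\le T$,
\[
 \|e^{tL_1}f\|_{L^\infty}\la\min(1,R/|t|)\|f\|_R,\qquad\|e^{tL_1}f\|_{L^2([0,T];L^\infty)}\la\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By \cite[Proposition 5.1]{EW} and Bernstein's inequality,
\begin{equation}\label{eq:disp}
 \|e^{tL_1}P_\mu g\|_{L^\infty}\lesssim\min(\mu^2,\mu^3/|t|)\|g\|_{L^1}.
\end{equation}
Frequencies below $T^{-1}$ contribute $O(T^{-1}\|f\|_{L^2})$ in $L^\infty$. The number of remaining dyadic frequencies is $\la1$, so it suffices to treat one piece $P_\mu f$. The second bound then follows from \eqref{eq:disp} by the $TT^*$ argument.

For the first bound we may assume $R<|t|$, since otherwise Bernstein's inequality suffices. With $\ell=R\mu^{-3}$ we have $\|\ip{x/\ell}P_\mu f\|_{L^2}\la\|f\|_R$. Hence the restriction of $P_\mu f$ to $|x|\le T\ell$ has $L^1$ norm $\la\ell\|f\|_R$, and the remainder has $L^2$ norm $\la T^{-1}\|f\|_R$. After inserting a fattened projection, apply \eqref{eq:disp} to the former and Bernstein's inequality to the latter.
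\end{proof}

Let $W_R$ be the space of functions on $[0,T]$ of the form
\[
 \theta(t)=\sum_ne^{i\tau_nt}e^{tL_1}f_n,\qquad\tau_n\in\R,
\]
normed by the infimum of $\sum_n\|f_n\|_R$. Put $W:=W_T\subset C([0,T];L^2)$ and
\[
 \|\theta\|_X:=\inf\Big\{\sum_RR^\alpha\|\theta_R\|_{W_R}:\ \theta=\sum_R\theta_R\Big\}.
\]
If $\theta$ is band-limited, a smooth frequency cutoff makes all the pieces band-limited, at the cost of a factor $\la1$. Lemma \ref{lem:disp} therefore gives, for such $\theta$,
\begin{equation}\label{eq:Xdecay}
 \ip{t}^\alpha\|\nabla D^{-1}\theta(t)\|_{L^\infty}+\|\nabla D^{-1}\theta\|_{L^2_tL^\infty}\la\|\theta\|_X.
\end{equation}

\section{Weighted Estimate -- Reductions}\label{sec:red}

\subsection{The Duhamel Term}
The unknown $\theta=D^{-1}\omega$ satisfies $\partial_t\theta=L_1\theta+\cQ(\theta,\theta)$, where $\cQ$ is the symmetric bilinear operator
\[
 \widehat{\cQ(f,g)}(\xi)=\int m(b,\xi-b)\hat f(b)\hat g(\xi-b)\,db,\qquad m(b,c)=\frac{(b\wedge c)(|c|^2-|b|^2)}{4\pi|b+c||b||c|}.
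\]
We write $\cB(\theta,\theta')(t)=\int_0^te^{(t-s)L_1}\cQ(\theta(s),\theta'(s))\,ds$.

A \emph{triad} is a triple of nonzero frequencies with $a+b+c=0$. Integrals over triads are taken with respect to $da\,db$, which is invariant under permutations. We set
\[
 \Phi=\Lambda(a)+\Lambda(b)+\Lambda(c),\qquad A=a\wedge b=b\wedge c=c\wedge a,\qquad\lambda=\max(|a|,|b|,|c|).
\]
Then $\sigma:=\lambda|A|/|abc|$ is the largest sine of an angle of the triangle with sides $a,b,c$, and $|m|\lesssim\lambda\sigma$. The following estimate is proved in Section \ref{sec:res}. By symmetry, the norm $\|\cdot\|_R$ may be placed on any one of the three functions.

\begin{prop}\label{prop:tri}
For band-limited $f_1,f_2,f_3$ and all $\tau\in\R$,
\begin{align}
 T\int_{|\Phi-\tau|\le1/T}\sigma\,|\hat f_1(a)\hat f_2(b)\hat f_3(c)|&\la R^{1/4}\|f_1\|_R\|f_2\|_{L^2}\|f_3\|_{L^2},\label{eq:tri1}\\
 T\int_{|\Phi-\tau|\le1/T}|\hat f_1(a)\hat f_2(b)\hat f_3(c)|&\la R\,\|f_1\|_R\|f_2\|_{L^2}\|f_3\|_{L^2}.\label{eq:tri2}
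\end{align}
\end{prop}

The same bounds hold with the kernel $T\mathbf 1_{|\Phi-\tau|\le1/T}$ replaced by $|\int_0^Te^{is(\Phi-\tau)}ds|$, or by $1$. For the kernel $1$ this is Young's inequality, and for the other one we use
\[
 \Big|\int_0^Te^{isy}ds\Big|\lesssim1+\sum_{|j|\le T}\frac{T}{1+|j|}\mathbf 1_{|y-j/T|\le1/T}.
\]

To return to the spaces $W_R$ we need one more fact: for bounded $G$,
\begin{equation}\label{eq:duh}
 \Big\|e^{tL_1}\int_0^tG(s)\,ds\Big\|_{W_R}\la\sup_\tau\Big\|\int_0^Te^{-i\tau s}G(s)\,ds\Big\|_R+\sup_s\|G(s)\|_R.
\end{equation}
Indeed, with $G_n=\int_0^Te^{-2\pi ins/T}G\,ds$ we have
\[
 \int_0^tG\,ds=\frac tTG_0+\sum_{n\ne0}\frac{e^{2\pi int/T}-1}{2\pi in}G_n.
\]
The function $t/T$ is the restriction of a triangular wave, whose Fourier series converges absolutely. So the terms with $|n|\le T^2$ cost a factor $\log T$. The remaining terms sum to $O(\sup_s\|G\|_R)$ by Cauchy--Schwarz, since $\sum\|G_n\|_R^2\le T^2\sup_s\|G\|_R^2$.

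\subsection{The Bilinear Estimate}

\begin{prop}\label{prop:bil}
For band-limited $\theta,\theta'$ and $R\le R'$,
\begin{equation}\label{eq:bil}
 \|\cB(\theta,\theta')\|_{W_{R'}}\la R^{1/4}\|\theta\|_{W_R}\|\theta'\|_{W_{R'}}.
\end{equation}
Consequently, for $E=X$ and for $E=W$,
\begin{equation}\label{eq:bilX}
 \|\cB(\theta,\theta')\|_E\la T^{(\frac14-\alpha)_+}\|\theta\|_X\|\theta'\|_E.
\end{equation}
\end{prop}

\begin{proof}
The bound \eqref{eq:bilX} follows from \eqref{eq:bil}, the symmetry of $\cB$ and $R^{1/4}\le T^{(1/4-\alpha)_+}R^\alpha$. To prove \eqref{eq:bil}, let $f,g$ be band-limited and put $G(s)=e^{-sL_1}\cQ(e^{sL_1}f,e^{sL_1}g)$. Multiplying $G$ by $e^{i\tau s}$ does not change the right side of \eqref{eq:duh}. So it suffices to bound that right side, at the scale $R'$, by $N^CR^{1/4}\|f\|_R\|g\|_{R'}$. For a test function $H$,
\begin{equation}\label{eq:dual}
 \int\hat G(s,-a)H(a)\,da=\int e^{is\Phi}m\,H(a)\hat f(b)\hat g(c).
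\end{equation}
Thus \eqref{eq:tri1} and its variants bound the $L^2$ part of the norm. This finishes the proof if $R'=T$.

Let $R'<T$. Write $\partial_\xi=\frac12(\partial_{\xi_1}-i\partial_{\xi_2})$ and $Z=\xi^3\partial_\xi$. We have to estimate $Z\hat G$ and $\bar Z\hat G$ in $L^2$. The two arguments are complex conjugates of each other, so we treat $Z$. Up to the harmless term $3\xi^2\hat G$, this amounts to estimating \eqref{eq:dual} with $ZH$ in place of $H$. Consider the holomorphic vector field
\[
 Y=a^3(b-c)\partial_a+b^3(c-a)\partial_b+c^3(a-b)\partial_c.
\]
Its coefficients add up to $-(a-b)(b-c)(c-a)(a+b+c)$, so it is tangent to the space of triads. Moreover
\[
 2Y\Phi=Y\big(\tfrac1a+\tfrac1b+\tfrac1c\big)=-a(b-c)-b(c-a)-c(a-b)=0.
\]
Put $d=b-c$. Since $|c|^2-|b|^2=a\cdot d$, we have
\[
 \tilde m:=\frac md=\frac1{4\pi}\,\frac{b\wedge c}{|b||c|}\,\frac{a\cdot d}{|a|\,d},\qquad|\tilde m|\le\sigma.
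\]
This is where the double null structure of \cite{PW} enters. The function $\tilde m$ depends smoothly on the directions of $a,b,c,d$. The derivatives of the first three directions along $Y$ are $O(\lambda^3)$. That of the direction of $d$ is $O(\lambda^4/|d|)$, and it comes with the factor $|b\wedge c|/(|b||c|)\le2|d|/\lambda$. Hence $|\operatorname{div}(\tilde mY)|\lesssim\lambda^3$. The bounded field $\tilde mY$ is singular only in real codimension two, so integration by parts produces no boundary terms:
\[
 \int e^{is\Phi}m\,(ZH)\hat f\hat g=-\int e^{is\Phi}H\Big[\tilde m\,(c-a)(Z\hat f)\hat g+\tilde m\,(a-b)\hat f(Z\hat g)+\operatorname{div}(\tilde mY)\hat f\hat g\Big].
\]
To the first term we apply \eqref{eq:tri1} with the localization of $g$, to the second \eqref{eq:tri1} with that of $f$, and to the third \eqref{eq:tri2} with that of $f$. After division by $R'$ this gives
\[
 \frac{R\,(R')^{1/4}+R^{1/4}R'+R}{R'}\,\|f\|_R\|g\|_{R'}\|H\|_{L^2}\le3R^{1/4}\|f\|_R\|g\|_{R'}\|H\|_{L^2},
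\]
up to a factor $N^C$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop:app}}\label{sec:constr}
Define
\[
 \theta^1=e^{tL_1}\chi(D/N)D^{-1}\omega_0,\qquad\theta^n=\sum_{j+l=n}\cB(\theta^j,\theta^l),\qquad\Theta=\sum_{n=1}^N\theta^n,\qquad\Omega=D\Theta.
\]
The spectrum of $\theta^n$ lies in $\{|\xi|\le nN\}$. Split $u_0$ into its restrictions to $\{R\le\ip{x}<2R\}$, for $R<T$, and to $\{\ip{x}\ge T\}$. Since $D^{-1}\omega_0$ is a sum of Riesz transforms of $u_0$, the corresponding pieces of $\theta^1$ have $W_R$ norm $\la R^{-\alpha}\epsilon$. Hence
\begin{equation}\label{eq:data}
 \|\theta^1\|_X\la\epsilon,\qquad\|\theta^1\|_W\le\epsilon_1.
\end{equation}
Each $\theta^n$ is a sum of at most $4^{n-1}$ iterated bilinear expressions in $\theta^1$. By \eqref{eq:bilX},
\[
 \|\theta^n\|_E\le(N^C\varrho)^{n-1}\|\theta^1\|_E,\qquad E=X,W.
\]
It follows that
\begin{equation}\label{eq:Theta}
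 \|\Theta\|_X\la\epsilon,\qquad\|\Theta-\theta^1\|_W\la\varrho\,\epsilon_1.
\end{equation}
Together with \eqref{eq:Xdecay}, this gives \eqref{eq:app2}. Finally $D^{-1}\cR=-\sum\cQ(\theta^j,\theta^l)$, summed over $j,l\le N$ with $j+l>N$. Thus $|\cR|_r\le N^C(N^C\varrho)^{N-1}\epsilon_1^2\le2^{-N}\epsilon_1^2$, which proves \eqref{eq:app1}.\qed

\section{Weighted Estimate -- Resonance Analysis}\label{sec:res}

We now prove Proposition \ref{prop:tri}. Write $F_j=|\hat f_j|$, and note that $\|\check F_1\|_R\le\|f_1\|_R$.

The bound \eqref{eq:tri2} needs no geometry. The Fej\'er kernel $\int_{-T}^T(1-|t|/T)e^{ity}dt$ is nonnegative, and it is at least $T/2$ for $|y|\le1/T$. So the left side of \eqref{eq:tri2} is at most a constant times
\[
 \int_{-T}^T\|e^{tL_1}\check F_1\|_{L^\infty}dt\;\|f_2\|_{L^2}\|f_3\|_{L^2},
\]
and Lemma \ref{lem:disp} applies.

For \eqref{eq:tri1} we introduce the relative group velocities
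\[
 p_a=\nabla\Lambda(b)-\nabla\Lambda(c),\qquad p_b=\nabla\Lambda(c)-\nabla\Lambda(a),\qquad p_c=\nabla\Lambda(a)-\nabla\Lambda(b),
\]
and $J=p_a\wedge p_b=p_b\wedge p_c$. Thus $J=0$ exactly when the three group velocities are collinear. In the appendix we check that
\begin{equation}\label{eq:J}
 |p_a|=\frac{|a|^3|b-c|}{|abc|^2},\qquad J=\frac{2A\Gamma}{|abc|^2},\qquad\Gamma:=3-\frac{2A^2(|a|^2+|b|^2+|c|^2)}{|abc|^2}.
\end{equation}
In terms of the angles of the triangle,
\[
 \Gamma=3-2\sum\sin^2\phi_j=\sum\cos2\phi_j=-1-4\cos\phi_1\cos\phi_2\cos\phi_3.
\]
We split the integral in \eqref{eq:tri1} according to whether $|\Gamma|$ is larger or smaller than $c_2R^{-1/2}$, with $c_2$ from Lemma \ref{lem:geo} below.

\subsection{Region 1: \texorpdfstring{$|\Gamma|>c_2R^{-1/2}$}{transversal triads}}
We use the following special case of the main theorem of \cite{Du}.

\begin{thm}[Duncan]
Let $\Sigma$ be an open subset of the smooth part of an algebraic hypersurface of degree at most $n$ in $\R^4$, and let $\pi_1,\pi_2,\pi_3:\R^4\to\R^2$ be linear surjections. For $p\in\Sigma$ let $\mathrm{BL}(p)$ be the best constant in $\int_{T_p\Sigma}\prod F_j\circ\pi_j\,dS\le\mathrm{BL}(p)\prod\|F_j\|_{L^2}$. Then for all $F_j\ge0$
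\[
 \int_\Sigma\prod_{j=1}^3F_j(\pi_jp)\,\frac{dS(p)}{\mathrm{BL}(p)}\lesssim_n\prod_{j=1}^3\|F_j\|_{L^2}.
\]
\end{thm}

Take $\Sigma=\{(a,b):\Phi=\tau',\ J\ne0\}$, which has degree at most $6$, and let the $\pi_j$ be the maps to $a$, $b$ and $c$. Here $\nabla\Phi=(-p_b,p_a)$. To bound $\mathrm{BL}$ at a given point, use the coordinates $(-p_b\cdot\xi,\,p_a\cdot\xi)$ on each copy of $\R^2$, whose Jacobian is $|J|$. Denote by $\tilde F_j$ the functions in these coordinates. The integral over the tangent space equals
\[
 |\nabla\Phi|\,|J|^{-2}\int_{\R^3}\tilde F_1(s,y+s)\tilde F_2(x-s,-s)\tilde F_3(-x,-y)\,ds\,dx\,dy.
\]
Since $\|\tilde F_j\|_{L^2}=|J|^{1/2}\|F_j\|_{L^2}$, the classical Loomis--Whitney inequality gives $\mathrm{BL}\le|\nabla\Phi||J|^{-1/2}$. Averaging over $|\tau'-\tau|\le1/T$ with the coarea formula, we obtain
\[
 T\int_{|\Phi-\tau|\le1/T}|J|^{1/2}F_1(a)F_2(b)F_3(c)\lesssim\prod\|F_j\|_{L^2}.
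\]
In Region 1, \eqref{eq:J} gives $\sigma^2\le\sigma=\lambda|abc||J|/(2|\Gamma|)\la R^{1/2}|J|$. This proves \eqref{eq:tri1} there.

\subsection{Region 2: \texorpdfstring{$|\Gamma|\le c_2R^{-1/2}$}{degenerate triads}}
Each triad determines two curves through $a$ in the $a$-plane. Along $\mathcal C_b$ we keep $b$ and $\Phi$ fixed, and along $\mathcal C_c$ we keep $c$ and $\Phi$ fixed. The corresponding gradients of $\Phi$ in $a$ are $-p_b$ and $p_c$. The next lemma says that one of these curves leaves Region 2 quickly.

\begin{lemma}\label{lem:geo}
There is $c_2\in(0,\frac12]$ such that at every triad with $|\Gamma|\le c_2$:
\begin{enumerate}
 \item[(i)] $|p_a|\sim\lambda|a|^3/|abc|^2$, and likewise for $p_b$ and $p_c$;
 \item[(ii)] along at least one of $\mathcal C_b$ and $\mathcal C_c$, the derivative of $\Gamma$ with respect to arclength has modulus $\gtrsim1/\lambda$.
\end{enumerate}
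\end{lemma}

\begin{proof}
(i) We have $\sum\sin^2\phi_j\ge\frac54$, so $\sigma\gtrsim1$. The wedge product of $b-c$ with each of $a,b,c$ has modulus at least $|A|$. Using the shortest of the three, we find $|b-c|\ge\sigma\lambda/2$. Now apply \eqref{eq:J}.

(ii) Since $\Gamma$ is a real function of $a/b$, at the given triad there is $z\in\mathbb C$ with
\[
 d\Gamma=\operatorname{Re}(z\varpi),\qquad\varpi=b\,da-a\,db=c\,db-b\,dc=a\,dc-c\,da.
\]
We first show that $|z|\gtrsim1/|A|$. As $\prod\cos\phi_j\le-\frac18$, the triangle is obtuse, and its acute angles $\phi_1,\phi_2$ have cosines at least $\frac18$. Also $\sin\phi_1+\sin\phi_2\ge\sigma\gtrsim1$. Keep the longest side fixed, and move the opposite vertex perpendicularly away from it, with speed equal to the height $|A|/\lambda$. For this variation $|\varpi|=|A|$ and $\dot\phi_j=\frac12\sin2\phi_j$ for $j=1,2$. Since $\Gamma=\cos2\phi_1+\cos2\phi_2+\cos2(\phi_1+\phi_2)$ and $\phi_1+\phi_2<\frac\pi2$,
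\[
 -\dot\Gamma\ge\sin^22\phi_1+\sin^22\phi_2\gtrsim1.
\]
This proves the bound for $z$.

Let $e_b\perp p_b$ and $e_c\perp p_c$ be unit tangents of the two curves. The derivatives in question are $\operatorname{Re}(zbe_b)$ and $-\operatorname{Re}(zce_c)$. By (i) and \eqref{eq:J},
\[
 |e_b\wedge e_c|=\frac{|J|}{|p_b||p_c|}\lesssim|\Gamma|\,\frac{|A|}{|b||c|}.
\]
The last fraction is the sine of the angle between $b$ and $c$. Hence $|(be_b)\wedge(ce_c)|\ge|A|/2$ if $c_2$ is small. We conclude that
\[
 1\lesssim|z|\,|(be_b)\wedge(ce_c)|\le|c|\,|\operatorname{Re}(zbe_b)|+|b|\,|\operatorname{Re}(zce_c)|.\qedhere
\]
\end{proof}

Let $\mathcal D$ be the part of Region 2 where $|\Phi-\tau|\le1/T$, $\lambda\la1$, and (ii) holds for $\mathcal C_b$. By the symmetry between $b$ and $c$, it suffices to bound $T\int_{\mathcal D}F_1F_2F_3$.

For fixed $b$, the points of $\mathcal D$ with given values of $\Phi$ and $\Gamma$ are nondegenerate solutions of two polynomial equations of bounded degree. By B\'ezout's theorem there are $O(1)$ of them. By (ii) and the area formula, each curve $\mathcal C_b$ therefore meets $\mathcal D$ in a set of length $\la R^{-1/2}$. The coarea formula gives
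\begin{equation}\label{eq:CS1}
 T\int_{\mathcal D}|p_b|\,F_2(b)^2\la R^{-1/2}\|f_2\|_{L^2}^2.
\end{equation}

\subsubsection*{Case 1: $R<T$}
On an algebraic curve $\mathcal C$ of bounded degree we have $\int_{\mathcal C}|H|\,ds\lesssim\|\nabla H\|_{L^1}$ for $H\in C^1_c$. Indeed $ds\le|d\xi_1|+|d\xi_2|$, and almost every horizontal or vertical line meets $\mathcal C$ in $O(1)$ points. We apply this on $\mathcal C_c$ to $H=|\xi|^3F_1^2$, for which $\|\nabla H\|_{L^1}\la R\|f_1\|_R^2$. This yields
\begin{equation}\label{eq:CS2}
 T\int_{\mathcal D}|p_c|\,|a|^3F_1(a)^2F_3(c)^2\la R\,\|f_1\|_R^2\|f_3\|_{L^2}^2.
\end{equation}
By (i), $|p_b||p_c||a|^3\sim\lambda^2/|abc|\ge1/\lambda$. So Cauchy--Schwarz, \eqref{eq:CS1} and \eqref{eq:CS2} give \eqref{eq:tri1}.

\subsubsection*{Case 2: $R=T$}
Now \eqref{eq:tri1} is symmetric in all three functions, so we may assume from the outset that $a$ is the shortest side. Then $|p_b|\gtrsim\lambda^{-2}$ by (i). We combine \eqref{eq:CS1} with the trivial bound $T\int F_1(a)^2F_3(c)^2\le T\|f_1\|_{L^2}^2\|f_3\|_{L^2}^2$, and Cauchy--Schwarz gives the factor $T^{1/4}$. The proof of Proposition \ref{prop:tri} is complete.\qed

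\section{The Linearized Equation}\label{sec:lin}

In this section we prove Proposition \ref{prop:lin}. Put $\gamma(t)=\|U(t)\|_{L^\infty}+\epsilon/T$. By \eqref{eq:app2} and Bernstein's inequality,
\begin{equation}\label{eq:gamma}
 \|U(t)\|_{C^5}\la\gamma(t)\la\epsilon,\qquad\int_0^T\gamma^2dt\la\epsilon^2.
\end{equation}

\subsection{Low Frequencies}
The function $\vartheta=D^{-1}w$ satisfies $\vartheta=\vartheta^0+\mathcal A\vartheta$, where $\mathcal A=2\cB(\Theta,\cdot)$ and $\|\vartheta^0\|_{L^\infty_tL^2}\lesssim T\cE$. Since $\mathcal A$ shifts frequencies by at most $N^2$,
\[
 \Pi_{\le\nu}\vartheta=\Pi_{\le\nu}\vartheta^0+\mathcal A_\nu\Pi_{\le\nu+N^2}\vartheta,\qquad\mathcal A_\nu:=\Pi_{\le\nu}\mathcal A\,\Pi_{\le\nu+N^2}.
\]
Let $\nu\le3N^3$. By \eqref{eq:bilX} and \eqref{eq:Theta}, $\mathcal A_\nu$ has norm at most $\frac12$ on $W$. By \eqref{eq:duh}, it has norm at most $T$ from $L^\infty_tL^2$ to $W$. A product of $j$ such operators thus has norm at most $2^{1-j}T$ on $L^\infty([0,T];L^2)$. The same holds on $[0,T']$, as one sees by extending functions by zero. We iterate the identity $N$ times, starting from $\nu=2N^3$, and obtain
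\begin{equation}\label{eq:low}
 |\Pi_{\le2N^3}w|_0\lesssim T^2\cE+2^{-N}T\sup|w|_0\lesssim T^2\cE.
\end{equation}

\subsection{Potential Vorticity as a Coordinate}
Let $Q=x_2-\Omega$ and $\Xi(t,x)=(x_1,Q(t,x))$. By \eqref{eq:gamma} this is a diffeomorphism of the plane, close to the identity in $C^4$. Its inverse is $y\mapsto(y_1,y_2+h)$, where $h=\Omega\circ\Xi^{-1}$. Define the push-forward of densities by $\int(\Xi_\#f)\varphi=\int f\,(\varphi\circ\Xi)$. The operator $\Xi_\#$ and its inverse are uniformly bounded on $L^2$, $H^1$ and $H^2$, and by duality on $\dot H^{-1}$. It therefore suffices to show that $g:=\Xi_\#w$ satisfies $|g|_0\le T^C\cE$.

From now on $\Pi:=\Pi_{>N^3}$. Expanding $e^{i\xi_2\Omega}$ in the formula $\hat g(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}e^{i\xi_2\Omega}w\,dx$ gives
\[
 (1-\Pi)g=\sum_{n\ge0}\frac1{n!}(1-\Pi)\partial_2^n(\Omega^nw).
\]
For $n\ge1$, the $n$-th term is bounded in $|\cdot|_0$ by $2^{-n}\|\Pi_{\le N^3+nN^2}w\|_{L^2}$. We use \eqref{eq:low} for $n\le N$, and $2^{-N}|w|_1\le\cE$ for $n>N$. The result is
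\begin{equation}\label{eq:glow}
 |(1-\Pi)g|_2\le T^C\cE.
\end{equation}

Next we derive the equation for $g$. With $\phi=(-\Delta)^{-1}w$, equation \eqref{eq:lin} reads
\[
 \partial_tw+\operatorname{div}(Uw)=\nabla\phi\wedge\nabla Q+F.
\]
We have $(\partial_t+U\cdot\nabla)\Xi=(U_1,-\cR)$ and $\Xi_\#(\nabla\phi\wedge\nabla Q)=\partial_1(\phi\circ\Xi^{-1})$. Hence
\[
 \partial_tg=\partial_1\big(\phi\circ\Xi^{-1}-(U_1\circ\Xi^{-1})g\big)+F',\qquad F'=\Xi_\#F+\partial_2\Xi_\#(\cR w),
\]
and $|F'|_2\lesssim\cE$ by \eqref{eq:app1}. In complex notation, the operator $g\mapsto\phi\circ\Xi^{-1}$ has the kernel
\[
 -\frac1{2\pi}\log|y-y'|-\frac1{2\pi}\log|1+ip|,\qquad p=\frac{h(y)-h(y')}{y-y'}.
\]
The part of the second term that is linear in $p$ is the kernel of $[h,L_2]$. Let $\cK$ be the operator given by the rest of that term. Then
\begin{equation}\label{eq:g}
 \partial_tg=L_1g+\partial_1Bg+F',\qquad B=[h,L_2]+\cK-U_1\circ\Xi^{-1}.
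\end{equation}
(The kernel computation is valid for test functions of mean zero, and extends by density.) The operator $B$ is symmetric.

The kernel of $\cK$ and its gradient in $y$ are $\la\gamma|h(y)-h(y')||y-y'|^{-2}$. On $|y-y'|\le T$ we use Schur's test. On $|y-y'|>T$ the Hilbert--Schmidt norm is $\la\gamma\|h\|_{L^2}/T\la\gamma^2$. Thus
\begin{equation}\label{eq:K}
 \|\cK\|_{L^2\to H^1}\la\gamma^2,\qquad\text{and consequently}\qquad\|\Pi Bf\|_{H^1}\la\gamma|f|_2.
\end{equation}
Using $U_1=-L_2\Omega$, we split $B=B_1[\Omega]+B_2+V$, where
\[
 B_1[f]=[f,L_2]+(L_2f),\qquad B_2=[h-\Omega,L_2]+\cK,\qquad V=U_1-U_1\circ\Xi^{-1}.
\]
By the mean value theorem and \eqref{eq:K},
\begin{equation}\label{eq:B2}
 \|h-\Omega\|_{C^2}+\|V\|_{C^2}\la\gamma^2,\qquad\|\Pi B_2\Pi\|_{L^2\to H^1}\la\gamma^2.
\end{equation}

\subsection{High Frequencies}
Let $\cH=\partial_1/|\partial_1|$. By \eqref{eq:g} we have $\Pi g=g^0+|\partial_1|^{1/2}\psi$, where
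\[
 g^0=e^{tL_1}\Pi g(0)+\int_0^te^{(t-s)L_1}\Pi F'\,ds,\qquad\psi=\int_0^te^{(t-s)L_1}\cH|\partial_1|^{1/2}\Pi Bg\,ds.
\]
Clearly $|g^0|_2\lesssim T\cE$. In view of \eqref{eq:glow}, it remains to prove that $\|\psi\|_{L^2}\le T^C\cE$. The square of this norm is the wave action.

By \eqref{eq:K} we have $\psi\in C^1_tH^{1/2}$ and $|\partial_1|^{1/2}\psi\in C_tH^1$, which justifies the computations below. By \eqref{eq:glow} and \eqref{eq:K},
\[
 \partial_t\psi=L_1\psi+\cH S\psi+F'',\qquad S=|\partial_1|^{1/2}\Pi B\Pi|\partial_1|^{1/2},\qquad\|F''\|_{L^2}\le T^C\cE.
\]
Since $S$ is symmetric and $\cH$ is skew,
\begin{equation}\label{eq:action}
 \frac d{dt}\|\psi\|_{L^2}^2=\ip{[\cH,S]\psi,\psi}+2\ip{F'',\psi}.
\end{equation}
Write $S=S_1[\Omega]+S_2$, where $S_1[\Omega]$ comes from $B_1[\Omega]$ and $S_2$ comes from $B_2+V$.

A commutator with $\cH$ connects an input frequency $\zeta$ to an output frequency $\xi$ only if $\xi_1\zeta_1<0$. By taking adjoints we may always assume $\xi_1>0>\zeta_1$. The coefficient then has frequency $\eta=\xi-\zeta$, with $\eta_1=|\xi_1|+|\zeta_1|$. For dyadic $\nu$, let $f_\nu$ be the smooth piece of $f$ with $\nu/2\le\eta_1\le2\nu$. This piece connects only frequencies with $|\xi_1|,|\zeta_1|\le2\nu$.

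\subsubsection*{The terms of higher order}
It follows that the contribution of $V$ to $[\cH,S_2]$ has norm $\lesssim\sum_\nu\nu\|V_\nu\|_{L^\infty}\lesssim\|V\|_{C^2}$ on $L^2$. By \eqref{eq:B2}, symmetry and interpolation, $\Pi B_2\Pi$ maps $H^{-1/2}$ to $H^{1/2}$ with norm $\la\gamma^2$. Hence
\begin{equation}\label{eq:S2}
 \|[\cH,S_2]\|_{L^2\to L^2}\la\gamma^2.
\end{equation}

\subsubsection*{The normal form}
The remaining term has size $\gamma$, whose time integral is not small. However, it has no resonances. Let $f\in L^2$ be real with spectrum in $\{|\eta|\le2N^2\}$. For $\xi_1>0>\zeta_1$ and $|\xi|,|\zeta|>N^3$, the Fourier kernel of $[\cH,S_1[f]]$ is
\[
 -\frac1\pi|\xi_1\zeta_1|^{1/2}\Big(\frac{\eta_2}{|\eta|^2}+\frac{\zeta_2}{|\zeta|^2}-\frac{\xi_2}{|\xi|^2}\Big)\hat f(\eta).
\]
Let $\cM[f]$ be the symmetric operator obtained by dividing the kernel of $[\cH,S_1[f]]$ by $i\Phi$, where $\Phi=\Lambda(\eta)+\Lambda(\zeta)-\Lambda(\xi)$. Thus
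\begin{equation}\label{eq:hom}
 \cM[L_1f]+\cM[f]L_1-L_1\cM[f]=[\cH,S_1[f]].
\end{equation}
We claim that
\begin{equation}\label{eq:M}
 \|\cM[f]\|_{L^2\to L^2}\la\|f\|_{L^\infty}+T^{-2}\|f\|_{L^2}.
\end{equation}
For $\xi_1>0>\zeta_1$ we have $\Phi=\Lambda(\eta)-|\Lambda(\xi)|-|\Lambda(\zeta)|$, and we expand
\[
 \frac1\Phi=\sum_{n\ge0}\Lambda(\eta)^{-n-1}\big(|\Lambda(\xi)|+|\Lambda(\zeta)|\big)^n.
\]
By the binomial theorem, each term of $\cM[f_\nu]$ is then a multiplication operator placed between two Fourier multipliers. For the multipliers we use $|\xi_1|,|\zeta_1|\le2\nu$ and $|\Lambda(\xi)|,|\Lambda(\zeta)|\le2\nu N^{-6}$. On functions with the spectrum of $f_\nu$, the symbols $\Lambda(\eta)^{-1}=|\eta|^2/\eta_1$ and $\eta_2/\eta_1$ act on $L^\infty$ with norm at most $CN^4/\nu$, by Bernstein's inequality. Therefore
\[
 \|\cM[f_\nu]\|_{L^2\to L^2}\lesssim N^4\sum_{n\ge0}(CN^{-2})^n\|f_\nu\|_{L^\infty}\la\min\big(\|f\|_{L^\infty},\nu^{1/2}\|f\|_{L^2}\big).
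\]
Summing the first bound over $T^{-4}\le\nu\le4N^2$, and the second over $\nu<T^{-4}$, proves \eqref{eq:M}.

\subsubsection*{Conclusion}
Recall that $\partial_t\Omega-L_1\Omega=\cR-U\cdot\nabla\Omega$. By \eqref{eq:M}, \eqref{eq:gamma} and \eqref{eq:app1},
\[
 \|\cM[\Omega]\|_{L^2\to L^2}\la\gamma,\qquad\|\cM[\partial_t\Omega-L_1\Omega]\|_{L^2\to L^2}\la\gamma^2.
\]
In particular $\mathcal N:=\|\psi\|_{L^2}^2-\ip{\cM[\Omega]\psi,\psi}$ is comparable to $\|\psi\|_{L^2}^2$. By \eqref{eq:action} and \eqref{eq:hom},
\begin{align*}
 \frac{d\mathcal N}{dt}={}&\ip{[\cH,S_2]\psi,\psi}-\ip{\cM[\partial_t\Omega-L_1\Omega]\psi,\psi}\\
 &+2\ip{\psi,S\cH\cM[\Omega]\psi}+2\ip{F'',\psi-\cM[\Omega]\psi}.
\end{align*}
The third term loses no derivative. Indeed $\cM[\Omega]\psi$ has spectrum in the strip $|\xi_1|\le N^2$. On such functions $S$ has $L^2$ norm $\la\gamma$: for the multiplication by $U_1\circ\Xi^{-1}$ this follows from the product rule for $\partial_1$, and the rest of $\Pi B\Pi$ maps $L^2$ to $H^1$ with norm $\la\gamma$. Together with \eqref{eq:S2} we find
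\[
 \frac{d\mathcal N}{dt}\le N^C\gamma^2\mathcal N+T^C\cE\,\mathcal N^{1/2},\qquad\mathcal N(0)=0.
\]
By \eqref{eq:gamma}, $N^C\int_0^T\gamma^2dt\le1$. Gr\"onwall's inequality gives $\|\psi\|_{L^2}\le T^C\cE$. This proves Proposition \ref{prop:lin}, and with it Theorem \ref{thm:main}.\qed

\section{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We use an example of Knapp type at a resonant triad satisfying \eqref{eq:shape}.

\emph{The triad.} Let $|b_*|=\frac12$, $|c_*|=\frac9{10}$ and $a_*=-b_*-c_*$. As the angle between $b_*$ and $c_*$ runs from $0$ to $\frac\pi2$, the value of $\Gamma$ runs from $3$ to $-1$. Fix an angle in between at which $\Gamma=0$. Then $m(b_*,c_*)\ne0$ and $|a_*|^2>\frac14+\frac{81}{100}>1$. Choose $1<\lambda_0<|a_*|$. A rotation of the triad by $\pi$ changes the sign of $\Phi$, so after a suitable rotation $\Phi=0$. By \eqref{eq:J}, the vectors $p_a,p_b,p_c$ at this triad are all parallel to one unit vector $e$.

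\emph{The data.} Let $T=\epsilon^{-4/(1-4\alpha)}$ and
\[
 I=\{\eta:\ |\eta\cdot e|\le c_3T^{-1},\ |\eta\cdot e^\perp|\le c_3T^{-1/2}\}.
\]
The gradients of $\Phi$ with respect to $b$ and $c$ are parallel to $e$ at our triad. So by Taylor's formula we can fix $c_3>0$ such that $|\Phi|\le1/T$ whenever $b\in b_*+I$ and $c\in c_*+I$. For a small constant $\nu>0$ define a real Schwartz function $\theta_0$ by
\[
 \hat\theta_0(\xi)=\nu T^{1/2}\sum_{p\in\{\pm b_*,\pm c_*\}}\chi\Big(\frac{T(\xi-p)\cdot e}{c_3},\frac{T^{1/2}(\xi-p)\cdot e^\perp}{c_3}\Big),
\]
and let $\omega_0=D\theta_0$. Below, $T$ is large and implicit constants do not depend on $\nu$, $T$ or $\alpha$. The spectrum of $u_0$ lies in the unit disc, and
\[
 \|\hat\theta_0\|_{L^1}\sim\nu T^{-1},\qquad\|u_0\|_{L^2}\sim\nu T^{-1/4},\qquad\|\ip{x}u_0\|_{L^2}\lesssim\nu T^{3/4}.
\]
By H\"older's inequality $\|\ip{x}^\alpha u_0\|_{L^2}\lesssim\nu T^{\alpha-1/4}=\nu\epsilon$, so this norm is at most $\epsilon$ for small $\nu$.

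\emph{The first iterate.} Let $\theta^1=e^{tL_1}\theta_0$ and $\theta^2=\cB(\theta^1,\theta^1)$. All frequencies are bounded, so Young's inequality gives, on $[0,T]$,
\[
 \|\hat\theta^2\|_{L^1}\lesssim\nu^2T^{-1},\qquad\|\theta^2\|_{L^2}\lesssim\nu\|u_0\|_{L^2}.
\]
Only the pieces at $b_*$ and $c_*$ contribute to $\hat\theta^2$ on the box $I'=-a_*+2I$. For these, $m$ has a fixed sign, $|m|\gtrsim1$, $\hat\theta_0\ge0$ and $\operatorname{Re}\int_0^Te^{is\Phi}ds\ge T/2$. Hence $\|\hat\theta^2(T)\|_{L^1(I')}\gtrsim\nu^2T^{-1}$. Since $|I'|\sim T^{-3/2}$, it follows that
\begin{equation}\label{eq:lower}
 \|\Pi_{>\lambda_0}\theta^2(T)\|_{L^2}\gtrsim\nu^2T^{-1/4}\sim\nu\|u_0\|_{L^2}.
\end{equation}

\emph{The error.} Let $U$ be the velocity associated with $\theta^1+\theta^2$. It solves the equation up to an error whose $L^2$ norm is
\[
 \|2\cQ(\theta^1,\theta^2)+\cQ(\theta^2,\theta^2)\|_{L^2}\lesssim\nu^2T^{-1}\|u_0\|_{L^2},
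\]
and $\|\nabla U\|_{L^\infty}\lesssim T^{-1}$. As $L_1$ is skew, the $L^2$ estimate for the difference of two velocities gives
\[
 \frac d{dt}\|u-U\|_{L^2}\lesssim T^{-1}\|u-U\|_{L^2}+\nu^2T^{-1}\|u_0\|_{L^2}.
\]
Thus $\|u(T)-U(T)\|_{L^2}\lesssim\nu^2\|u_0\|_{L^2}$. Since $\Pi_{>\lambda_0}\theta^1=0$, the theorem follows from \eqref{eq:lower} once $\nu$ is fixed small enough.
\end{proof}

\appendix
\section{Some Computations}

We verify \eqref{eq:J}. Since $\Lambda=\operatorname{Re}(1/\xi)$, we have $\nabla\Lambda(\xi)=-\bar\xi^{-2}=-\xi^2/|\xi|^4$. Hence
\[
 |p_a|=\frac{|b^2-c^2|}{|bc|^2}=\frac{|a|\,|b-c|}{|bc|^2}.
\]
Next, $a^2\wedge b^2=\operatorname{Im}\big((\bar ab)^2\big)=2A\,(a\cdot b)$. With $x=|a|^2$, $y=|b|^2$, $z=|c|^2$ and sums over cyclic permutations,
\[
 J=\sum\nabla\Lambda(a)\wedge\nabla\Lambda(b)=\frac{2A}{|abc|^4}\sum(a\cdot b)|c|^4=\frac{A}{|abc|^4}\sum z^2(z-x-y).
\]
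Heron's formula $4A^2=2(xy+yz+zx)-x^2-y^2-z^2$ shows that the last sum equals
\[
 6xyz-4A^2(x+y+z)=2|abc|^2\,\Gamma.
\]

\end{document}
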